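# A short proof that combinatorial model categories are equivalent to presentable quasicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Pavlov's theorem that combinatorial model categories, combinatorial relative categories, and presentable quasicategories form Dwyer–Kan equivalent relative categories. We compute mapping spaces using a cosimplicial object made of Dugger's universal model categories, so no functor back to model categories has to be constructed. One argument covers both ZFC and Grothendieck universes.

**Contents**

1. Introduction
2. Preliminaries
3. The three relative categories
4. From presentable quasicategories to combinatorial model categories
5. Equivalence of combinatorial model categories and presentable quasicategories
6. Equivalence of combinatorial relative categories and presentable quasicategories
7. Universes

## 1. Introduction

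Every combinatorial model category $N$ has an underlying presentable quasicategory $LN$. Pavlov [2021] showed that passing from $N$ to $LN$ does nothing more than invert the Quillen equivalences. This article gives a shorter proof of his result.

**Theorem 1.1.** (Pavlov.) Consider the following relative categories.

- $\mathsf{CMC}$: combinatorial model categories and left Quillen functors, with Quillen equivalences as weak equivalences.
- $\mathsf{CRC}$: combinatorial relative categories and homotopy cocontinuous relative functors, with Dwyer–Kan equivalences as weak equivalences.
- $\mathsf{PrL}$: presentable quasicategories and left adjoints, with equivalences as weak equivalences.

Passage to cofibrant objects and the derived relative nerve are Dwyer–Kan equivalences
$$\mathsf{CMC}\longrightarrow\mathsf{CRC}\longrightarrow\mathsf{PrL}.$$
Hence the three underlying quasicategories are equivalent, as are the homotopy $(2,1)$-categories. This holds in two versions:

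- in ZFC, with large categories encoded by small ones (Definitions 3.1–3.3);
- for the categories $\mathsf{CMC}'_U$, $\mathsf{CRC}'_U$, $\mathsf{PrL}'_U$ attached to a strongly inaccessible cardinal $U$ (Definition 3.4).

The two versions are compatible in the sense of Theorem 7.1.

*Proof.* The composite is a Dwyer–Kan equivalence by Theorem 5.3, and the second functor is one by Theorem 6.1. Hence so is the first. Compatibility is Theorem 7.1. ∎

### 1.2. Outline

Apart from size issues, the proof is as follows. Write a presentable quasicategory $C$ as a reflective localization of presheaves on an ordinary category $A$. Then $C$ is also a reflective localization of presheaves on $A\times[n]$. Let $P^n$ be the corresponding Bousfield localization of simplicial presheaves.

A left Quillen functor $P^n\to N$ is a string of $n$ weak equivalences between $A$-diagrams of cosimplicial resolutions in $N$ that satisfy the relations of $C$. As $n$ varies, these functors form the nerve of a category of diagrams. Rectification of diagrams identifies this nerve with the space of left adjoints $C\to LN$.

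In particular, the nerve is invariant under Quillen equivalences in $N$. The Yoneda lemma then forces it to be the mapping space from $P^0$ to $N$ in the localization. This gives full faithfulness, and $LP^0\simeq C$ gives essential surjectivity.

### 1.3. Previous work

Pavlov [2021] uses strict free cocompletions to construct a strictly functorial inverse on each small subcategory of $\mathsf{CRC}$. He proves that a unit and a counit are weak equivalences, and then solves lifting problems in hammock localizations by explicit homotopies. Three further comparisons handle universes. Arakawa [2026] proves the symmetric monoidal analogue, assuming universes, by the same general strategy with substantial new input.

The present proof needs no inverse functor, no strictly functorial ind-completion, and no explicit homotopies of zigzags. The reason is that $P^\bullet$ is chosen for one $C$ at a time and need not be functorial in $C$.

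The idea that presentations behave like cofibrant objects is due to Dugger [2000.a, 2000.b]. Renaudin [2006] combined it with cylinder model categories to construct a 2-categorical localization. Our $P^1$ is essentially his cylinder on $P^0$, and our argument can be viewed as a homotopy coherent form of his.

Proposition 2.2 is a version of the derived mapping space lemma of Arakawa–Carranza–Kapulkin [2025, Theorem 2.2], which descends from Dwyer–Kan [1980.b] and Cisinski [2019, Theorem 7.2.8]. Corollary 2.3 is also known: see Lurie [2017.b, Proposition 1.3.4.7] and Arakawa–Carranza–Kapulkin [2025]. Arakawa [2026] applies it to categories of model categories. We prove both statements.

The encoding of large categories and the argument of §6 are Pavlov's. The encoding rests on Low [2014]. Our contribution is Proposition 4.3 and the deduction of the theorem from it.

### 1.4. Prerequisites

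We use the basic theory of model categories (Hovey [1999], Hirschhorn [2003]), locally presentable categories (Adámek–Rosický [1994]), and presentable quasicategories (Lurie [2017.a, Chapter 5]). The more specific results that we quote are stated in §2. None of them concerns the localization of a category of model categories, and no result of Pavlov [2021] is used.

## 2. Preliminaries

We identify categories with their nerves. We write $C^\simeq$ for the maximal Kan subcomplex of a quasicategory $C$, and put $\operatorname{Map}(A,C)=\operatorname{Fun}(A,C)^\simeq$. Presheaves of spaces on $A$ form the quasicategory $\mathcal P(A)$. The colimit of a simplicial space $X_\bullet$ is $|X_\bullet|$.

### 2.1. Relative categories

We write $C[W^{-1}]$ for the quasicategorical localization.

**(R1)** The hammock localization is a natural model for $C[W^{-1}]$ (Hinich [2013, Proposition 1.2.1]).

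**(R2)** There is a Quillen equivalence $\mathcal K:\mathsf{sSet}_{\mathrm{Joyal}}\rightleftarrows\mathsf{RelCat}:\mathcal N$. The weak equivalences of $\mathsf{RelCat}$ are the Dwyer–Kan equivalences, and its cofibrant objects are relative posets (Barwick–Kan [2010.a, §6], [2010.b]). Let $\mathfrak R$ be a fibrant replacement functor given by the small object argument. Then $\mathcal N\mathfrak RC$ is naturally equivalent to $C[W^{-1}]$ (Mazel-Gee [2015.a, Theorem 3.8]).

Hammock localizations also make sense when the objects form a proper class. Weak equivalences of simplicial classes are then defined by Whitehead's lifting criterion, applied after $\mathrm{Ex}^\infty$. Each lifting problem involves finitely many hammocks, and hence finitely many objects. Thus Dwyer–Kan equivalences still satisfy the 2-out-of-3 property and include the homotopy equivalences of relative categories (Dwyer–Kan [1980.a, §3]). For the same reason we have the following criterion.

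**(R3)** Let $F:C\to D$ be a relative functor and $X,Y\in C$. Suppose that any finite collections of objects of $C$ and $D$ lie in set-sized full subcategories $C_0\ni X,Y$ and $D_0\supset F(C_0)$ for which
$$C_0[W^{-1}](X,Y)\to D_0[W^{-1}](FX,FY)$$
is an equivalence. Then $F$ induces a weak equivalence on hammocks from $X$ to $Y$.

In the next two statements all categories are set-sized.

**Proposition 2.2.** Let $F:C\to D$ be a functor of quasicategories that inverts a set $W$ of morphisms. Let $P^\bullet$ be a cosimplicial object of $C$ with structure maps in $W$. Suppose that
$$|C(P^\bullet,Y)|\to|D(FP^\bullet,FY)|$$
is an equivalence for every $Y$. Then so is $C[W^{-1}](P^0,Y)\to D(FP^0,FY)$.

*Proof.* Let $\gamma:C\to C[W^{-1}]$ be the localization. On functors to spaces, restriction $\gamma^*$ is fully faithful, and its image consists of the functors that invert $W$. Its left adjoint $\gamma_!$ preserves colimits and corepresentables. Hence the unit of this adjunction at $H=|C(P^\bullet,-)|$ is the first map in
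$$|C(P^\bullet,Y)|\to|C[W^{-1}](P^\bullet,Y)|\to|D(FP^\bullet,FY)|.$$
The composite is an equivalence by hypothesis. Therefore $H$ inverts $W$, so the unit is an equivalence. It follows that the second map is an equivalence. Its source and target are colimits of essentially constant simplicial spaces, which proves the claim. ∎

**Corollary 2.3.** Consider a category enriched in Kan complexes, with underlying category $\mathsf S$ and homotopy coherent nerve $\mathbf S$. Suppose every object $Y$ has cotensors $Y^{(n)}$ with $\Delta^n$, so that $\operatorname{Hom}(X,Y^{(n)})\cong\operatorname{Hom}(X,Y)^{\Delta^n}$. If $W$ contains the structure maps of all the simplicial objects $Y^{(\bullet)}$, then $\mathsf S[W^{-1}]\to\mathbf S[W^{-1}]$ is an equivalence.

*Proof.* Localizing in two steps, we may assume that $W$ consists of these structure maps, which are invertible in $\mathbf S$. Apply the dual of Proposition 2.2 to $\mathsf S\to\mathbf S$ and $Y^{(\bullet)}$. With $K=\operatorname{Hom}(X,Y)$, the map in its hypothesis is the diagonal of the bisimplicial map
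$$\mathsf{sSet}(\Delta^n,K)\to\mathsf{sSet}(\Delta^n\times\Delta^m,K).$$
For fixed $m$ this is the homotopy equivalence $K\to K^{\Delta^m}$, so the diagonal is a weak equivalence. Thus $\mathsf S[W^{-1}]\to\mathbf S$ is fully faithful. It is also surjective on objects. ∎

### 2.4. Model categories

All model categories below have functorial factorizations. We write $wM$ for the subcategory of weak equivalences of $M$. We write $LM$ for the localization of the subcategory of cofibrant objects, which is equivalent to the localization of $M$.

Let $\operatorname{Res}M$ be the category of *cosimplicial resolutions*: Reedy cofibrant cosimplicial objects whose structure maps are weak equivalences. It maps to $LM$ by $Z^\bullet\mapsto Z^0$. Let $\operatorname{sPSh}(A)$ denote simplicial presheaves with the projective model structure.

In the following list, $N$ is combinatorial and $A$ is a small category.

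**(M1)** The maps inverted in $LM$ are exactly the weak equivalences. For $Z^\bullet\in\operatorname{Res}M$ and fibrant $Y$, the simplicial set $M(Z^\bullet,Y)$ is naturally equivalent to $LM(Z^0,Y)$. The map $wM\to(LM)^\simeq$ is a weak homotopy equivalence (Dwyer–Kan [1980.b, §4], [1984, §2]; see also Mazel-Gee [2015.b]).

**(M2)** A left Quillen functor $F$ induces a left adjoint $LF$, which is an equivalence exactly when $F$ is a Quillen equivalence (Hinich [2013, Proposition 1.5.1]).

**(M3)** The functor $L\operatorname{Fun}(A,N)\to\operatorname{Fun}(A,LN)$ is an equivalence (Cisinski [2019, Theorem 7.9.8], Lurie [2017.b, Proposition 1.3.4.25]). In particular, $LN$ is cocomplete, its colimits are computed by homotopy colimits, and $L\operatorname{sPSh}(A)\simeq\mathcal P(A)$.

**(M4)** The left Bousfield localization $P$ of $\operatorname{sPSh}(A)$ at a set $S$ exists and is combinatorial, and $LP$ is the reflective localization of $\mathcal P(A)$ at $S$. A left Quillen functor $F:\operatorname{sPSh}(A)\to N$ remains left Quillen on $P$ exactly when $LF$ inverts $S$ (Lurie [2017.a, §A.3.7], Cisinski [2019, Proposition 7.11.4], Hirschhorn [2003, §3.3]).

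**(M5)** Restriction along the Yoneda embedding of $A\times\Delta$ is an equivalence between left adjoints $\operatorname{sPSh}(A)\to N$ and functors $A\to\operatorname{Fun}(\Delta,N)$. The left Quillen functors correspond to the functors $A\to\operatorname{Res}N$ (Dugger [2000.a, §3]; see also Hovey [1999, Proposition 3.6.8]).

### 2.5. Size aspects

We work in one of two settings.

- *In ZFC*, small means a set, and an individual presentable category is a class. A *level* is a regular cardinal.
- *Over a strongly inaccessible cardinal $U$*, small means an element of $V_U$ and large means a subset of $V_U$. Presentability and ind-completions are taken relative to $V_U$, and structures of cardinality at most $U$ are tacitly replaced by isomorphic large ones. A *level* is a regular cardinal below $U$, or $U$ itself.

We write $\mathsf K_\lambda C$ for the full subcategory of $\lambda$-presentable objects, replaced by an equivalent small one when necessary. At level $U$ we set $\mathsf K_UC=C=\operatorname{Ind}^UC$. Most of this subsection is trivial at that level.

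Let $\trianglelefteq$ be the sharp ordering of regular cardinals, with $\lambda\trianglelefteq U$ for all levels $\lambda$. A statement holds for *sufficiently large* $\nu$ if it holds for all levels $\nu\trianglerighteq\nu_0$, for some small $\nu_0$. Any small set of regular cardinals has a small upper bound for $\trianglelefteq$, so countably many such conditions can be met at once.

The next three facts hold for both categories and quasicategories (Adámek–Rosický [1994, Chapter 1], Lurie [2017.a, §§5.3–5.5]). Let $C_0$ be small with $\lambda$-small colimits, let $C=\operatorname{Ind}^\lambda C_0$, let $\nu\ge\lambda$, and let $D$ be presentable.

**(S1)** Left adjoints $C\to D$ are equivalent, by restriction, to functors $C_0\to D$ that preserve $\lambda$-small colimits. We have $C\simeq\operatorname{Ind}^\nu\mathsf K_\nu C$. If $\lambda$ is uncountable, then $C_0\simeq\mathsf K_\lambda C$.

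**(S2)** Suppose a set of $\nu$-presentable objects generates $C$ under colimits. A left adjoint $C\to D$ that sends this set into $\mathsf K_\nu D$ sends all of $\mathsf K_\nu C$ there.

**(S3)** If $\nu$ is uncountable and $A$ is a $\nu$-small category, then $\mathsf K_\nu\operatorname{Fun}(A,C)=\operatorname{Fun}(A,\mathsf K_\nu C)$. The inclusion $\supset$ holds because $\nu$-small limits commute with $\nu$-filtered colimits. The inclusion $\subset$ holds because the right adjoints of the evaluation functors are given by $\nu$-small products, and so preserve $\nu$-filtered colimits.

Call $\lambda$ *adapted* to a combinatorial model category $N$ if $N$ is strongly $(\kappa,\lambda)$-combinatorial for some $\kappa\triangleleft\lambda$. This means that:

- $N$ is locally $\kappa$-presentable;
- $\mathsf K_\kappa N$ has $\lambda$-small hom-sets and contains $\lambda$-small sets of generating cofibrations and generating acyclic cofibrations;
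- $\mathsf K_\lambda N$ is closed under finite limits.

An adapted level is uncountable. The level $U$ counts as adapted to every $N$.

**(S4)** (Low [2014, §5].) Every $N$ has a small adapted level. If $\lambda$ is adapted, so is every $\nu\trianglerighteq\lambda$. For adapted $\lambda$, the model structure and suitable functorial factorizations restrict to $\mathsf K_\lambda N$. Up to equivalence, the model categories $M=\mathsf K_\lambda N$ obtained in this way are exactly Low's $(\kappa,\lambda)$-*miniature* model categories, and $N$ is recovered as $\operatorname{Ind}^\lambda M$.

The following fact is well known.

**Proposition 2.6.** Let $\lambda$ be adapted to $N$ and put $M=\mathsf K_\lambda N$. Then $LN$ is presentable, $LM\simeq\mathsf K_\lambda LN$, and $LN\simeq\operatorname{Ind}^\lambda LM$.

*Proof.* It suffices to treat small $\lambda$. The inclusion $M\to N$ preserves cosimplicial resolutions and fibrant objects, so $LM\to LN$ is fully faithful by (M1). Homotopy pushouts and $\lambda$-small coproducts of cofibrant objects of $M$ can be formed in $M$. Hence the essential image is closed under $\lambda$-small colimits.

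Colimits over $\lambda$-directed posets preserve fibrations and acyclic fibrations in $N$, since the generating maps lie in $M$. Applying this to a projective cofibrant replacement of a diagram shows that such colimits are homotopy colimits. Consequently $LM$ generates $LN$ under $\lambda$-filtered colimits.

By (M3), any diagram in $LN$ indexed by a $\lambda$-directed poset lifts to a diagram of fibrant objects $Y_i$ of $N$. Its colimit is fibrant. For $Z^\bullet\in\operatorname{Res}M$ we have
$$N(Z^\bullet,\operatorname{colim}Y_i)=\operatorname{colim}N(Z^\bullet,Y_i).$$
By (M1), the objects of $LM$ are therefore $\lambda$-presentable in $LN$. Thus $LN\simeq\operatorname{Ind}^\lambda LM$ by Lurie [2017.a, Proposition 5.3.5.11], and (S1) gives the rest. ∎

## 3. The three relative categories

**Definition 3.1.** An object of $\mathsf{PrL}$ is a pair $X=(\lambda,C)$, where $\lambda$ is a regular cardinal, called the level of $X$, and $C$ is a small quasicategory with $\lambda$-small colimits. We put $\widehat X=\operatorname{Ind}^\lambda C$. For $\lambda\le\mu$, a morphism $(\lambda,C)\to(\mu,D)$ is a functor preserving $\lambda$-small colimits. There are no other morphisms. A morphism $X\to Y$ is a weak equivalence if its extension $\widehat X\to\widehat Y$ is an equivalence.

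**Definition 3.2.** An object of $\mathsf{CMC}$ is a pair $X=(\lambda,M)$, where $M$ is a small $(\kappa,\lambda)$-miniature model category for some $\kappa$. We put $\widehat X=\operatorname{Ind}^\lambda M$. For $\lambda\trianglelefteq\mu$, a morphism $(\lambda,M)\to(\mu,M')$ is a functor preserving $\lambda$-small colimits, cofibrations, and acyclic cofibrations. There are no other morphisms. A morphism $X\to Y$ is a weak equivalence if its extension $\widehat X\to\widehat Y$ is a Quillen equivalence.

**Definition 3.3.** An object of $\mathsf{CRC}$ is a pair $(\lambda,C)$, where $C$ is a small relative category and $(\lambda,\mathcal N\mathfrak RC)\in\mathsf{PrL}$. Morphisms and weak equivalences are the relative functors that $\mathcal N\mathfrak R$ sends to morphisms and weak equivalences, respectively.

**Definition 3.4.** Over $U$, define $\mathsf{CMC}^+_U$ and $\mathsf{PrL}^+_U$ in the same way, with two changes.

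- At levels below $U$, allow large objects that are equivalent to small ones.
- At level $U$, take all combinatorial model categories, respectively all presentable quasicategories.

Define $\mathsf{CRC}^+_U$ from $\mathsf{PrL}^+_U$ as in Definition 3.3, using large relative categories.

The objects of level below $U$ form full subcategories $\mathsf{CMC}_U$, $\mathsf{CRC}_U$, $\mathsf{PrL}_U$. These are also full subcategories of the categories in Definitions 3.1–3.3. The objects of level $U$ form $\mathsf{CMC}'_U$, $\mathsf{CRC}'_U$, $\mathsf{PrL}'_U$, to which the descriptions in Theorem 1.1 apply literally. We call these nine categories the *variants*.

Both $\mathsf{CMC}$ and $\mathsf{PrL}$, and their variants, are enriched in Kan complexes. For objects $X$ and $Y$ with underlying (quasi)categories $C$ and $D$, let $\operatorname{Hom}(X,Y)$ be the union of the components of $\operatorname{Map}(C,D)$ spanned by the morphisms.

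The cotensor $Y^{(n)}$ is the full subcategory of $\operatorname{Fun}([n],D)$ on strings of invertible maps, at the same level as $Y$. For model categories it carries the model structure transported from $D$. All structure maps of $Y^{(\bullet)}$ are equivalences.

Suppose the levels allow morphisms $X\to Y$. By (S1), and because the generating maps of a model category $\widehat X$ lie in $C$, we have the following description.

**(∗)** $\operatorname{Hom}(X,Y)$ is the space of left adjoint (respectively left Quillen) functors $\widehat X\to\widehat Y$ that take $C$ into the essential image of $D$.

Let $X$ have level $\lambda$. Let $\nu$ be an uncountable level with $\nu\ge\lambda$ for quasicategories, or $\nu\trianglerighteq\lambda$ for model categories. The *enlargement* of $X$ is the weak equivalence
$$X\to X_\nu=(\nu,\mathsf K_\nu\widehat X),$$
or any morphism equivalent to it. By (∗) and (S2), it induces an equivalence
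$$\operatorname{Hom}(X_\nu,Z)\simeq\operatorname{Hom}(X,Z)\qquad\text{for every $Z$ of level $\nu$.}\tag{∗∗}$$

**Remark 3.5.** These are the relative categories of Pavlov [2021], with the following conventions made explicit.

- A left Quillen functor between miniature model categories is required to have a right adjoint only after ind-completion. This reading is forced, since enlargements rarely have right adjoints.
- Pavlov generates the weak equivalences by enlargements and by (Quillen or Dwyer–Kan) equivalences at a fixed level. Our classes are the closures of his under the 2-out-of-3 property, because by (∗∗) a weak equivalence into an uncountable level factors through an enlargement. The localizations therefore agree.
- Over $U$, smallness and local smallness of quasicategories and relative categories are understood up to equivalence, since $\mathcal N$ and $\mathcal K$ do not preserve the strict notions. Requiring strict local smallness in $\mathsf{PrL}'_U$ or $\mathsf{CRC}'_U$ does not change the localization. For the former, use Corollary 2.3 and minimal models. For the latter, use that functorial cofibrant replacement lands in relative posets.

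**Proposition 3.6.** Passage to cofibrant objects defines a relative functor $\mathsf{Cof}:\mathsf{CMC}\to\mathsf{CRC}$. The composite $L=\mathcal N\mathfrak R\circ\mathsf{Cof}$ reflects weak equivalences. The same holds for the variants.

*Proof.* By (R2), the composite takes $X=(\lambda,M)$ to a model of $(\lambda,LM)$, which justifies its name. By Proposition 2.6, $LM$ has $\lambda$-small colimits and its ind-completion is $L\widehat X$.

A morphism $F$ extends to a left Quillen functor $\widehat F$, and $L\widehat F$ is a left adjoint extending $LF$. Hence $LF$ preserves $\lambda$-small colimits. By (M2), it is a weak equivalence exactly when $F$ is. ∎

Localization is a functor on the $(2,1)$-category of relative categories. Thus $L$ also acts coherently on the complexes $\operatorname{Hom}$, and the functor from the cofibrant objects of $M$ to $LM$ is natural for this action.

## 4. From presentable quasicategories to combinatorial model categories

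Fix a presentable quasicategory $C$. It is a reflective localization of $\mathcal P(C_0)$ for a small quasicategory $C_0$ (Lurie [2017.a, Theorem 5.5.1.1]). By (R2), $C_0$ is a localization of a small ordinary category $A$, so restriction $\mathcal P(C_0)\to\mathcal P(A)$ is fully faithful. We obtain a functor $a:A\to C$ whose cocontinuous extension $\mathcal P(A)\to C$ is a reflective localization.

Let $p:A\times[n]\to A$ be the projection. Since $[n]$ is weakly contractible, restriction along $p$ is fully faithful. Hence the extension
$$\mathcal P(A\times[n])\to C$$
of $ap$ is again a reflective localization. As $C$ is presentable, it is the localization at a small set $S_n$ of maps.

**Definition 4.1.** Let $P^n$ be the left Bousfield localization of $\operatorname{sPSh}(A\times[n])$ at representatives of $S_n$. By (M4), it comes with an equivalence $LP^n\simeq C$ that restricts to $ap$ on representables.

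**Proposition 4.2.**

1. A left adjoint $F:P^n\to N$ is left Quillen if and only if it restricts to a functor $A\times[n]\to\operatorname{Res}N$ whose composite to $LN$ is equivalent to $gap$ for some left adjoint $g:C\to LN$. In that case $LF\simeq g$.
2. Left Kan extension makes $P^\bullet$ a pseudofunctor on $\Delta$. Its structure maps are left Quillen equivalences and preserve $\nu$-presentable objects for every $\nu$.

*Proof.* By (M5), $F$ is left Quillen for the projective structure exactly when its restriction lands in $\operatorname{Res}N$. Its derived functor $\mathcal P(A\times[n])\to LN$ is then the cocontinuous extension of the composite $A\times[n]\to LN$. By (M4), $F$ is left Quillen on $P^n$ exactly when this extension inverts $S_n$, that is, factors through a left adjoint $g:C\to LN$. This proves (1).

The structure maps send representables to representables, compatibly with $p$. So (1) applies with $g=\mathrm{id}_C$, and (2) follows from (M2) and (S2). ∎

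For $\nu$ adapted to a combinatorial model category $N$, write $N_\nu=(\nu,\mathsf K_\nu N)$. The next proposition is the heart of the proof.

**Proposition 4.3.** Let $N$ be a combinatorial model category. For all sufficiently large $\nu$, the map
$$|\operatorname{Hom}(P^\bullet_\nu,N_\nu)|\to|\operatorname{Hom}(LP^\bullet_\nu,LN_\nu)|$$
is an equivalence.

*Proof.* Take $\nu$ such that $A$ is $\nu$-small and $\nu$ is adapted to $N$, to all $P^n$, and to $\operatorname{Fun}(A,N)$ with the projective model structure. Put $M=\mathsf K_\nu N$.

**Rectification.** We claim that both maps in
$$w\operatorname{Fun}(A,\operatorname{Res}M)\to w\operatorname{Fun}(A,M)\to\operatorname{Map}(A,LM)$$
are weak homotopy equivalences, where $w$ refers to objectwise weak equivalences.

Let $Q$ be a functorial Reedy cofibrant replacement, and let $c$ denote constant cosimplicial objects. Then $Qc$ induces a homotopy inverse of the first map, by the natural weak equivalences
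$$(QcY)^0\to Y,\qquad Z^\bullet\leftarrow QZ^\bullet\to QcZ^0.$$

For the second map, (S3) shows that $\operatorname{Fun}(A,M)$ is the model category $\mathsf K_\nu\operatorname{Fun}(A,N)$. Proposition 2.6, (M3), and (S3) give
$$L\operatorname{Fun}(A,M)\simeq\mathsf K_\nu L\operatorname{Fun}(A,N)\simeq\mathsf K_\nu\operatorname{Fun}(A,LN)\simeq\operatorname{Fun}(A,LM).$$
The claim now follows from the last assertion of (M1).

**Imposing the relations.** Let $E\subset\operatorname{Map}(A,LM)$ be the union of the components of those functors that are equivalent to $ga$ for a left adjoint $g:C\to LN$. Let $R$ be the preimage of $E$ in the category $\operatorname{Fun}(A,\operatorname{Res}M)$.

The maps inverted in $LM$ are the weak equivalences, so $R$ is a union of components of $w\operatorname{Fun}(A,\operatorname{Res}M)$. By the previous step, $R\to E$ is a weak homotopy equivalence.

**Identifying the two sides.** The Yoneda embeddings are pseudonatural in $[n]$. Restricting along them gives a commutative square of simplicial spaces
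$$
\begin{array}{ccc}
\operatorname{Hom}(P^n_\nu,N_\nu)&\longrightarrow&\operatorname{Map}([n],\operatorname{Fun}(A,\operatorname{Res}M))\\
\downarrow&&\downarrow\\
\operatorname{Hom}(LP^n_\nu,LN_\nu)&\longrightarrow&\operatorname{Map}([n],\operatorname{Fun}(A,LM)).
\end{array}
$$

By (∗) and (S2), the upper left corner consists of the left Quillen functors $P^n\to N$ that send the representables of $A\times[n]\times\Delta$ into $M$. By (M5) and Proposition 4.2(1), the top map identifies it with $\operatorname{Map}([n],R)$.

By Proposition 2.6, (∗), and (S2), the lower left corner consists of the left adjoints $g:C\to LN$ for which $ga$ lands in $LM$. The bottom map sends $g$ to the constant diagram at $ga$. The functor $g\mapsto ga$ is fully faithful, because $C$ is a reflective localization of $\mathcal P(A)$. So the bottom map identifies this corner with $E\simeq\operatorname{Map}([n],E)$.

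The map in the statement is therefore
$$|\operatorname{Map}([\bullet],R)|\to|\operatorname{Map}([\bullet],E)|.$$
For any quasicategory $B$, the space $|\operatorname{Map}([\bullet],B)|$ is naturally the weak homotopy type of $B$. Indeed, the $m$-simplices of $\operatorname{Map}([\bullet],B)$ form the quasicategory $B^{(m)}\simeq B$. Thus our map is equivalent to $R\to E$, which is a weak homotopy equivalence. ∎

## 5. Equivalence of combinatorial model categories and presentable quasicategories

To apply Proposition 2.2, we pass to a set of objects lying at a single level.

**Definition 5.1.** Let $\nu$ be an uncountable level. A *$\nu$-stage* is a set-sized full subcategory $\mathsf S$ of $\mathsf{CMC}$, of $\mathsf{PrL}$, or of one of their variants, that is closed under cotensors and contains an enlargement $X\to X_\nu$ of each of its objects. Let $\mathsf S^\nu$ be its full subcategory of objects of level $\nu$. Let $\mathbf S$ and $\mathbf S^\nu$ be the corresponding homotopy coherent nerves.

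**Proposition 5.2.** For a $\nu$-stage $\mathsf S$, the functors
$$\mathsf S[W^{-1}]\leftarrow\mathsf S^\nu[W^{-1}]\to\mathbf S^\nu[W^{-1}]$$
are equivalences. For a stage of quasicategories, $\mathbf S^\nu[W^{-1}]\simeq\mathbf S^\nu$, and the mapping space from $X$ to $Y$ in $\mathsf S[W^{-1}]$ is $\operatorname{Hom}(X,Y_\nu)$.

*Proof.* By Corollary 2.3 we may replace $\mathsf S$ and $\mathsf S^\nu$ by $\mathbf S$ and $\mathbf S^\nu$. By (∗∗), enlargement is a reflection of $\mathbf S$ onto $\mathbf S^\nu$. Its unit is a weak equivalence, so it preserves weak equivalences. It therefore induces an inverse to $\mathbf S^\nu[W^{-1}]\to\mathbf S[W^{-1}]$.

For quasicategories, weak equivalences at level $\nu$ are already invertible in $\mathbf S^\nu$ by (S1). The formula for mapping spaces then follows from (∗∗). ∎

**Theorem 5.3.** The functor $L:\mathsf{CMC}\to\mathsf{PrL}$ is a Dwyer–Kan equivalence. So are its variants $\mathsf{CMC}_U\to\mathsf{PrL}_U$, $\mathsf{CMC}'_U\to\mathsf{PrL}'_U$, and $\mathsf{CMC}^+_U\to\mathsf{PrL}^+_U$.

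*Proof.* In the first two cases, the level $\nu$ chosen below is small. In the last two, take $\nu=U$.

**Essential surjectivity.** Given an object $Z$ of the target, construct $P^0$ for $C=\widehat Z$. For sufficiently large $\nu$, Proposition 2.6 gives
$$LP^0_\nu\simeq(\nu,\mathsf K_\nu C)=Z_\nu,$$
and $Z_\nu$ is weakly equivalent to $Z$.

**Full faithfulness.** We verify (R3). Fix objects $X,Y$ of the source, a finite set $\mathcal X\ni X,Y$ of objects of the source, and a finite set $\mathcal Y$ of objects of the target. Construct $P^\bullet$ for $C=L\widehat X$.

Consider the countable family consisting of all $P^n$ and the ind-completions of the objects of $\mathcal X$. Choose $\nu$ sharply above or equal to all levels in $\mathcal X$ and $\mathcal Y$, and large enough that Proposition 4.3 applies to every $N$ in this family.

Form a $\nu$-stage $\mathsf S$ by taking the objects of $\mathcal X$, their enlargements, and all $P^n_\nu$, and then closing under cotensors. Every object of $\mathbf S^\nu$ is equivalent to $N_\nu$ for some $N$ in our family. Similarly, form a $\nu$-stage $\mathsf T$ containing $\mathcal Y$ and $L\mathsf S$. By Proposition 5.2, it remains to show that
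$$\mathbf S^\nu[W^{-1}](X_\nu,Y_\nu)\to\mathbf T^\nu(LX_\nu,LY_\nu)$$
is an equivalence.

Proposition 4.3 is precisely the hypothesis of Proposition 2.2 for $L:\mathbf S^\nu\to\mathbf T^\nu$ and $P^\bullet_\nu$. So the displayed map is an equivalence when $X_\nu$ is replaced by $P^0_\nu$.

Proposition 4.3 also shows that
$$\operatorname{Hom}(P^0_\nu,X_\nu)\to\operatorname{Hom}(LP^0_\nu,LX_\nu)$$
is surjective on components. Hence the equivalence $LP^0_\nu\simeq(\nu,\mathsf K_\nu C)\simeq LX_\nu$ comes from a morphism $P^0_\nu\to X_\nu$. This morphism is a weak equivalence by Proposition 3.6. Thus $X_\nu$ and $P^0_\nu$ are equivalent in $\mathbf S^\nu[W^{-1}]$, which completes the proof. ∎

## 6. Equivalence of combinatorial relative categories and presentable quasicategories

The argument in this section is Pavlov's. We include it for completeness.

**Theorem 6.1.** The functor $\mathcal N\mathfrak R:\mathsf{CRC}\to\mathsf{PrL}$ and its three variants are Dwyer–Kan equivalences.

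*Proof.* By (R2), for a quasicategory $D$ and a relative category $C$ there are natural weak equivalences
$$D\to\mathcal N\mathfrak R\mathcal KD,\qquad \mathcal K\mathcal N\mathfrak RC\to\mathfrak RC\leftarrow C.$$
The conditions defining objects, morphisms, and weak equivalences of $\mathsf{PrL}$ and its variants are invariant under equivalences of quasicategories. The first map therefore shows that $(\lambda,D)\mapsto(\lambda,\mathcal KD)$ is a relative functor to $\mathsf{CRC}$, or to the corresponding variant. The three maps together exhibit it as a homotopy inverse of $\mathcal N\mathfrak R$. ∎

## 7. Universes

The top row of the following diagram is the restriction of the ZFC version of Theorem 1.1. The bottom row is the version over $U$.

**Theorem 7.1.** Let $U$ be strongly inaccessible. Every arrow in the strictly commutative diagram
$$
\begin{array}{ccccc}
\mathsf{CMC}_U&\longrightarrow&\mathsf{CRC}_U&\longrightarrow&\mathsf{PrL}_U\\
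\downarrow&&\downarrow&&\downarrow\\
\mathsf{CMC}^+_U&\longrightarrow&\mathsf{CRC}^+_U&\longrightarrow&\mathsf{PrL}^+_U\\
\uparrow&&\uparrow&&\uparrow\\
\mathsf{CMC}'_U&\longrightarrow&\mathsf{CRC}'_U&\longrightarrow&\mathsf{PrL}'_U
\end{array}
$$
is a Dwyer–Kan equivalence, where the vertical arrows are inclusions.

*Proof.* Theorems 5.3 and 6.1 cover the horizontal arrows, so it suffices to treat the right column. Since $\mathsf{PrL}^+_U$ is a $U$-stage, its lower arrow is covered by Proposition 5.2.

The upper arrow is essentially surjective up to weak equivalence, because every presentable quasicategory is an ind-completion. For uncountable regular $\nu<U$, the objects of level at most $\nu$ form a $\nu$-stage, and $\mathsf{PrL}_U$ is the increasing union of these stages.

Let $X$ and $Y$ lie in such a stage. By Proposition 5.2, its inclusion into $\mathsf{PrL}^+_U$ induces on localized mapping spaces the map
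$$\operatorname{Hom}(X,Y_\nu)\to\operatorname{Hom}(X,Y_U).$$
This is an inclusion of components. Every component is reached for large $\nu$, because $X$ is essentially small and each object of $\widehat Y$ is $\nu$-presentable for some $\nu<U$. Hammock localization commutes with increasing unions, so passing to the colimit over $\nu$ proves full faithfulness. ∎

**Remark 7.2.** Suppose a relative functor from an entry of the top row to the corresponding entry of the bottom row is joined to the inclusion into the middle row by natural weak equivalences. Any strictly functorial ind-completion is an example. By Theorem 7.1, such a functor is a Dwyer–Kan equivalence. On localizations it agrees with the zigzag of inclusions, and so it commutes with the horizontal equivalences.
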